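\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\rvrp}{\textsf{RVRP}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\creg}{c^{\mathsf{reg}}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\C}{\mathcal{C}}

\title{Regret-Bounded Vehicle Routing via One Bipartite Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the additive \emph{regret-bounded vehicle routing problem} (\rvrp), clients in a metric
space must be covered by as few paths from a depot as possible, and each client must be
reached within its distance from the depot plus $R$. Friggstad and Swamy showed that \rvrp\
has a $30.86$-approximation algorithm and that its configuration LP has integrality gap at
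most $15.93$. We give a short, elementary proof of this theorem, with both constants replaced
by~$4$.

Our algorithm assigns each client a penalty, equal to a bottleneck distance, and then computes
one maximum-weight bipartite matching. It runs in $O(n^3)$ time, and the LP appears only in
the analysis. The ratio equals the best one known, which Zhao and Xiao recently obtained using
weighted matroid parity. The same argument yields a $3$-approximation for minimizing the total
regret of $k$ paths.
\end{abstract}

\section{Introduction}

A passenger on a shared vehicle cannot hope to arrive sooner than a direct trip would allow.
It is therefore natural to judge a route by the extra time that it imposes on each passenger.
Formally, let $G$ be the complete graph on a depot $r$ and a set $V$ of $n$ clients, with
symmetric metric costs $c$. A path is \emph{rooted} if it starts at $r$. The \emph{regret} of
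a client $v$ on a rooted path is the length of the path up to $v$, minus $c_{rv}$. In \rvrp\
we are given a bound $R\ge 0$, and we must cover $V$ by a minimum number of rooted paths on
which every client has regret at most $R$.

The first constant-factor approximation is due to Friggstad and Swamy~\cite{FS14}. Their main
theorem (Theorem~3.2 in the arXiv version) turns a solution of value $k^*$ to the
configuration LP into at most $(8+4\sqrt3)k^*+1$ feasible paths. This bounds the integrality
gap by $15.93$. Solving the LP approximately, with an orienteering algorithm as the oracle,
then gives a $30.86$-approximation.

\paragraph{Our results.}
We give an algorithm that returns at most $4k^*$ feasible paths, where $k^*$ is the value of
\emph{any} solution to the configuration LP (Theorem~\ref{thm:main}). This implies all three
assertions above: the rounding bound, the integrality gap, and the approximation ratio. The
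only outside ingredient is the textbook theory of bipartite matching (Fact~\ref{fact:match}).
Table~\ref{tab} compares the known proofs. In Section~\ref{sec:ext} we apply the same lemmas
to the variants with a fixed number of paths.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|l|}\hline
Source & Ratio & Main tools\\ \hline
Friggstad and Swamy~\cite{FS14} & $30.86$ & configuration LP, orienteering, primal-dual forest, flow\\
Friggstad and Swamy~\cite{FS17} & $15$ & a specially designed compact LP and its rounding\\
Blauth, Traub and Vygen~\cite{BTV23} & $10$ & the same LP approach, with a new fractional solution\\
Zhao and Xiao~\cite{ZX26} & $4$ & weighted graphic matroid parity\\
This paper & $4$ & bottleneck distances, bipartite matching\\ \hline
\end{tabular}
\caption{Constant-factor approximations for \rvrp\ in symmetric metrics.}\label{tab}
\end{table}

\paragraph{Our techniques.}
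We keep the overall shape of the solution in~\cite{FS14}. Some clients lie on paths that move
steadily away from the depot. The others are attached to these paths by a doubled forest.
Finally, paths of large regret are cut into pieces. The difficulty is to decide which clients
go on the paths, because the cost of the forest depends on this set in a nonlinear way.

We replace the cost of the forest by a linear function that is fixed in advance. Order the
clients by distance from the depot. The \emph{penalty} of a client is its bottleneck distance
to the set of earlier clients. Two short arguments show that penalties are neither too small
nor too large:
\begin{itemize}
\item the clients left off the paths can be attached by a forest that costs at most their
total penalty;
\item any rooted path can be made monotone by dropping clients whose total penalty is at most
the regret of the path.
\end{itemize}
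Choosing monotone paths while paying penalties for the omitted clients is a bipartite matching
problem. By the second property, every LP solution gives a good fractional matching. By the
first, every good matching gives a good set of routes.

\paragraph{Related work.}
Bock et al.~\cite{BGKS13} gave an $O(\log n)$-approximation for \rvrp, and a $3$-approximation
on trees. The regret metric, the splitting lemma, and the combination of an acyclic flow with
a doubled forest all come from~\cite{FS14}. Charging the non-monotone parts of a path to its
regret goes back to Blum et al.~\cite{Blum07}, and Lemma~\ref{lem:path} is a simple form of
that idea.

The closest earlier algorithm is the combinatorial one that Blauth, Traub and
Vygen~\cite[Section~4]{BTV23} give for a related problem, vehicle routing with target groups.
It first selects a subset of clients greedily, then routes this subset by a network flow, and
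then attaches the rest by a minimum-cost forest. In our algorithm there is no selection phase,
since the penalties let the matching choose the subset. The ratio $10$ for \rvrp\
in~\cite{BTV23} comes from their second approach, which builds on the LP of~\cite{FS17}.

Zhao and Xiao~\cite[Section~6.3]{ZX26} reach ratio $4$ by a reduction to weighted graphic
matroid parity. They solve their parity instance in $O(n^7)$ time with the algorithm of Iwata
and Kobayashi~\cite{IK22}. We do not improve their ratio; our point is that it needs none of
this machinery. For asymmetric metrics, Christalla and Traub~\cite{CT26} obtain ratio $23$ by
adapting constant-factor algorithms for asymmetric TSP.

The penalties are familiar from other areas. They are the death times that the \emph{elder
rule} of persistent homology~\cite{EH10} assigns when components merge in Kruskal's algorithm.
Sharing the cost of a spanning tree among its nodes is classical in cooperative game
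theory~\cite{Bird76}. The encoding of disjoint chains by a bipartite matching is
Fulkerson's~\cite{Fulk56}. Our contribution is to use these penalties as the price of skipping
a client.

\section{Preliminaries}

Write $D_v=c_{rv}$, and number the clients so that
\[
V=\{1,\dots,n\},\qquad D_1\le D_2\le\dots\le D_n .
\]
Words such as ``smaller'' refer to this numbering. We write $V(P)$ for the set of clients on a
path $P$, and we ignore rooted paths that have no clients. For a vector $y$ and a set $S$, we
write $y(S)=\sum_{s\in S}y_s$. We may assume that $R>0$: if $R=0$, scale the costs to integers
and put $R=\frac12$, which leaves the set of feasible paths unchanged.

As in~\cite{FS14}, the \emph{regret distance} from $u$ to $v$ is
$\creg_{uv}=D_u+c_{uv}-D_v$. Part~(i) below follows from the triangle inequality for $c$, and
part~(ii) is a telescoping sum.

\begin{fact}\label{fact:reg}
(i) The distances $\creg$ are nonnegative and obey the triangle inequality, and
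$\creg_{rv}=0$ for all $v$.
(ii) Every walk $Q$ from $u$ to $v$ satisfies $\creg(Q)=c(Q)+D_u-D_v$.
\end{fact}

Thus the regret of a client on a rooted path $P$ is the $\creg$-length of $P$ up to that
client. We call $\creg(P)$ the regret of $P$, and $P$ is feasible exactly when
$\creg(P)\le R$. By~(i), \emph{shortcutting} a rooted walk, that is, deleting visits to
clients, never increases its $\creg$-length.

\begin{lemma}[\cite{FS14}]\label{lem:split}
The clients of a rooted path $P$ can be covered by at most $1+\creg(P)/R$ feasible paths.
\end{lemma}

\begin{proof}
For $j=0,\dots,\lfloor\creg(P)/R\rfloor$, the clients whose regret on $P$ lies in
$[jR,(j+1)R)$ form a subpath of $\creg$-length less than $R$. Join $r$ to the first client of
each nonempty such subpath. This adds no regret.
\end{proof}

A \emph{fractional matching} in a bipartite graph is a nonnegative vector on the edges that
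sums to at most $1$ at each vertex.

\begin{fact}[see {\cite[Chapters 17 and 18]{Sch03}}]\label{fact:match}
In an edge-weighted bipartite graph with $O(n)$ vertices, a maximum-weight matching can be
found in $O(n^3)$ time. Its weight is at least that of every fractional matching.
\end{fact}

\section{A matching-based 4-approximation for (additive) \rvrp}\label{sec:main}

Let $\C_R$ be the set of feasible rooted paths. The configuration LP is
\begin{equation}\tag{P}\label{lp}
\min\ \sum_{P\in\C_R}x_P\qquad\text{s.t.}\qquad
\sum_{P\in\C_R:\,v\in P}x_P\ge1\quad\forall v\in V,\qquad x\ge0 .
\end{equation}
Its optimal value $\OPT$ is a lower bound on the number of paths in any \rvrp\ solution.

\begin{theorem}\label{thm:main}
Algorithm~1 runs in $O(n^3)$ time and covers $V$ by at most $4\cdot\OPT$ feasible paths.
Hence it is a $4$-approximation algorithm for \rvrp, and \eqref{lp} has integrality gap at
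most $4$.
\end{theorem}

The algorithm uses two definitions. The \emph{penalty} of a client $v\ge2$ is
\[
\pi_v=\min\{\lambda\ge 0:\ \text{some path in $G-r$ with all edge costs at most $\lambda$
joins $v$ to a client $u<v$}\}.
\]
Next, let $A$ be the following set of arcs on $V$, with lengths $\ell$:
\[
\text{an arc $(u,v)$ of length $\creg_{uv}$ for all $u<v$},\qquad
\text{a loop $(v,v)$ of length $2\pi_v$ for all $v\ge2$}.
\]
A \emph{plan} is a set $M\subseteq A$ in which at most one arc leaves, and at most one arc
enters, each client. A loop both leaves and enters its client. In other words, plans are the
matchings of the bipartite graph that has a tail copy and a head copy of each client, and an
edge for each arc of $A$.

The only cycles in $A$ are loops. So a plan partitions $V$ into clients that carry a loop,
which we call \emph{skipped}, and increasing paths, which we call \emph{chains}. A client that
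meets no arc is a chain by itself. Client $1$ is never skipped. The first clients of the
chains are exactly the clients with no entering arc, so there are $n-|M|$ chains. We charge
$R$ for each chain, and define
\[
\cost(M)=R\,(n-|M|)+\ell(M)=nR-\sum_{a\in M}(R-\ell_a).
\]

\medskip\hrule\smallskip
\noindent\textbf{Algorithm 1}\smallskip\hrule
\begin{enumerate}
\item[A1.] \textbf{Matching.} Compute the penalties. Find a plan $M$ of minimum cost, that is,
a maximum-weight matching for the weights $R-\ell_a$. Let $W$ be the set of clients on its
chains.
\item[A2.] \textbf{Attaching the skipped clients.} Use Lemma~\ref{lem:forest} to find a forest
$F$ on $V$ with exactly one client of $W$ in each tree. For each chain, start at $r$ and
follow the chain; at each of its clients, walk around that client's tree, using every tree
edge twice. Shortcut repeated visits to obtain a rooted path.
\item[A3.] \textbf{Splitting.} Apply Lemma~\ref{lem:split} to each of these paths.
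\end{enumerate}
\hrule\medskip

\paragraph{Analysis.}
We first show that the penalties pay for the forest.

\begin{lemma}\label{lem:forest}
Let $1\in W\subseteq V$. We can find a forest $F$ on $V$ with exactly one client of $W$ in
each tree and $c(F)\le\pi(V\setminus W)$. Consequently, step A2 turns any plan $M$ into
$n-|M|$ rooted paths that cover $V$ and have total regret at most $\ell(M)$.
\end{lemma}

\begin{proof}
Start with no edges and with all clients marked. We maintain that each tree contains exactly
one marked client. Process the clients $v\notin W$ in decreasing order: add a cheapest edge of
$G-r$ that leaves the tree of $v$, and unmark $v$. When $v$ is processed, $v$ and all smaller
clients are still marked, so no smaller client lies in the tree of $v$. The path that defines
$\pi_v$ must therefore leave this tree, and the added edge costs at most $\pi_v$. At the end,
the marked set is $W$.

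In step A2, the edges out of $r$ have no regret. The walks around the trees are closed, so by
Fact~\ref{fact:reg}(ii) they add $2c(F)\le2\pi(V\setminus W)$ to the regret of the chains.
The total is at most $\ell(M)$.
\end{proof}

The next two lemmas show that a path of small regret can afford the penalties.

\begin{lemma}\label{lem:penalty}
If $Q$ is a path in $G-r$ and $w$ is its smallest client, then
$\pi(V(Q)\setminus\{w\})\le c(Q)$.
\end{lemma}

\begin{proof}
We use induction on the number of edges; there is nothing to prove if $Q$ has none. Delete a
most expensive edge $e$ of $Q$. One of the two resulting paths contains $w$. Let $w'$ be the
smallest client of the other. Then $Q$ joins $w'$ to $w<w'$ by edges of cost at most $c_e$, so
$\pi_{w'}\le c_e$. Add this inequality to the inductive bounds for the two paths.
\end{proof}

\begin{lemma}\label{lem:path}
For every rooted path $P$, there is a plan $M_P$ whose arcs lie within $V(P)$, such that
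$|M_P|=|V(P)|-1$ and $\ell(M_P)\le3\,\creg(P)$.
\end{lemma}

\begin{proof}
Cut $P-r$ just after its smallest client, cut the remainder just after its smallest client,
and so on. This gives disjoint subpaths $Q_1,\dots,Q_m$ whose last clients satisfy
$w_1<\dots<w_m$. Let $M_P$ consist of the arcs $(w_i,w_{i+1})$, together with a loop at every
other client of $P$. These loops exist because each such client is larger than some $w_i$.
Clearly $|M_P|=|V(P)|-1$.

The path $r,w_1,\dots,w_m$ is a shortcut of $P$, so the arcs $(w_i,w_{i+1})$ have total length
at most $\creg(P)$. Each $Q_i$ ends at its smallest client, and hence ends no farther from $r$
than it starts. Lemma~\ref{lem:penalty} and Fact~\ref{fact:reg}(ii) now give
\[
\pi(V(Q_i)\setminus\{w_i\})\le c(Q_i)\le\creg(Q_i).
\]
So the loops have total length at most $2\sum_i\creg(Q_i)\le2\,\creg(P)$.
\end{proof}

It remains to average these plans.

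\begin{lemma}\label{lem:frac}
Let $x$ be a nonnegative weighting of rooted paths that covers every client to an extent of at
least $1$. Then there is a fractional matching $z\in\mathbb{R}_{\ge0}^A$ with
\[
n-z(A)\le\sum_Px_P\qquad\text{and}\qquad\sum_{a\in A}\ell_az_a\le3\sum_P\creg(P)\,x_P .
\]
\end{lemma}

\begin{proof}
We may assume that every client is covered to an extent of exactly $1$. Indeed, if $v$ is
covered more, move the excess weight from paths through $v$ to their shortcuts past $v$,
discarding paths with no clients. This affects no other client and increases neither
right-hand side.

Put $z_a=\sum_{P:\,a\in M_P}x_P$. Each $M_P$ is a matching that uses only clients of $P$, so
$z$ is a fractional matching. By Lemma~\ref{lem:path}, we have
$z(A)=\sum_Px_P(|V(P)|-1)=n-\sum_Px_P$ and
$\sum_a\ell_az_a=\sum_Px_P\,\ell(M_P)\le3\sum_P\creg(P)x_P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
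By Lemmas~\ref{lem:forest} and~\ref{lem:split}, the algorithm covers $V$ by at most
$(n-|M|)+\ell(M)/R=\cost(M)/R$ feasible paths. Let $x$ be any solution to \eqref{lp}, and take
$z$ from Lemma~\ref{lem:frac}. By Fact~\ref{fact:match},
\[
\cost(M)\le R\,(n-z(A))+\sum_{a\in A}\ell_az_a
\le\sum_{P\in\C_R}\bigl(R+3\,\creg(P)\bigr)x_P\le4R\sum_{P\in\C_R}x_P .
\]
So at most $4\sum_Px_P$ paths are returned.

All bottleneck distances, and hence all penalties, can be computed in $O(n^3)$ time by the
Floyd--Warshall recursion with $\max$ in place of addition. The matching takes $O(n^3)$ time,
and each of the fewer than $n$ edges of $F$ is found in $O(n^2)$ time. The remaining steps
take linear time.
\end{proof}

\section{Extensions}\label{sec:ext}

\paragraph{A fixed number of paths.}
Suppose that $V$ must be covered by at most $k$ rooted paths. In $k$\rvrp\ we minimize their
maximum regret, and in \emph{min-sum} $k$\rvrp\ we minimize their total regret. The ratios
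obtained in~\cite{FS14} are $O(k^2)$ and $O(k)$, respectively. Lemmas~\ref{lem:forest}
and~\ref{lem:frac} do not involve $R$, so they apply here unchanged.

\begin{theorem}
There is a $3$-approximation algorithm for min-sum $k$\rvrp, and a $3k$-approximation
algorithm for $k$\rvrp.
\end{theorem}

\begin{proof}
Find a plan $M$ that minimizes $\ell(M)$ subject to $|M|\ge n-k$; this is a minimum-cost flow
problem. Step A2 then gives at most $k$ rooted paths that cover $V$ and have total regret at
most $\ell(M)$.

Consider any cover by at most $k$ rooted paths, with total regret $\rho$. Shortcut it so that
each client lies on exactly one path. The union of the plans $M_P$ of Lemma~\ref{lem:path} is
then a plan with at least $n-k$ arcs and length at most $3\rho$. Hence $\ell(M)\le3\rho$,
which proves the first claim. If the cover has maximum regret $R^*$, then $\rho\le kR^*$, so
each of our paths has regret at most $3kR^*$.
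\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Bird76} C.~G. Bird. On cost allocation for a spanning tree: a game theoretic
approach. \emph{Networks} 6, 1976.

\bibitem{BTV23} J.~Blauth, V.~Traub and J.~Vygen. Improving the approximation ratio for
capacitated vehicle routing. \emph{Mathematical Programming} 197, 2023. arXiv:2011.05235.

\bibitem{Blum07} A.~Blum, S.~Chawla, D.~Karger, T.~Lane, A.~Meyerson and M.~Minkoff.
Approximation algorithms for orienteering and discounted-reward TSP. \emph{SIAM Journal on
Computing} 37, 2007.

\bibitem{BGKS13} A.~Bock, E.~Grant, J.~K\"onemann and L.~Sanit\`a. The school bus problem on
trees. \emph{Algorithmica} 67, 2013.

\bibitem{CT26} M.~Christalla and V.~Traub. Approximation algorithms for asymmetric multi-path
TSP. arXiv:2611.26188, 2026.

\bibitem{EH10} H.~Edelsbrunner and J.~Harer. \emph{Computational Topology: An Introduction}.
American Mathematical Society, 2010.

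\bibitem{FS14} Z.~Friggstad and C.~Swamy. Approximation algorithms for regret-bounded vehicle
routing and applications to distance-constrained vehicle routing. In \emph{Proc.\ STOC}, 2014.
arXiv:1311.6024.

\bibitem{FS17} Z.~Friggstad and C.~Swamy. Compact, provably-good LPs for orienteering and
regret-bounded vehicle routing. In \emph{Proc.\ IPCO}, 2017. arXiv:1708.01335.

\bibitem{Fulk56} D.~R. Fulkerson. Note on Dilworth's decomposition theorem for partially
ordered sets. \emph{Proceedings of the American Mathematical Society} 7, 1956.

\bibitem{IK22} S.~Iwata and Y.~Kobayashi. A weighted linear matroid parity algorithm.
\emph{SIAM Journal on Computing} 51, 2022.

\bibitem{Sch03} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}.
Springer, 2003.

\bibitem{ZX26} J.~Zhao and M.~Xiao. Tight approximations for fixed-order vehicle routing with
stochastic demands. arXiv:2610.16802, 2026.

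\end{thebibliography}
\end{document}
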